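# Tight Limits to Spin-Qubit Gate Fidelity from Near-Field Thermal and Vacuum Fluctuations under Arbitrary Driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin qubits operate close to metal electrodes, whose evanescent wave Johnson noise (EWJN) survives at zero temperature. Existing estimates of the resulting gate error refer to particular pulses, or to a Lindblad dissipator that ignores the drive. Here we bound the error for all pulses and for metal of arbitrary shape, with explicit remainders in place of the Born, Markov and rotating-wave approximations. We first minimize the decoherence rate at fixed mean Zeeman field. For a field along a principal axis $z$ of the Ohmic noise tensor, with eigenvalues $w_x,w_y,w_z$, we find a sharp threshold. If $|w_x-w_y|\le 2w_z$, no drive of any strength lowers the Ohmic rate, at any temperature. Otherwise driving suppresses the vacuum error, and we obtain the optimal suppression factor in closed form. We then derive a finite-time lower bound on the CNOT infidelity that includes the skin effect and cooperative decay, and apply it to silicon and diamond qubits. Finally, we construct pulses that attain the bound asymptotically.

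## I. Introduction

The overhead of quantum error correction depends strongly on the fidelity of two-qubit gates. It is therefore important to know which errors better control can remove. For spin qubits, EWJN is a natural candidate for an irreducible error, because it comes from the metal that defines and drives the qubits [1].

Sun *et al.* [2] derived a Lindblad equation for two spins near metal gates, computed the infidelity of specific CNOT pulses, and improved these pulses by numerical search. Later work added dephasing and further geometries [3]. These calculations do not exclude a much better pulse.

Table I lists the general results available. For a fixed Lindblad dissipator, Abad *et al.* [4] showed that every two-qubit gate of duration $t_g$ has the first-order average infidelity $\frac25t_g\sum_i(1/T_{1,i}+1/T_{\phi,i})$. Pettersson Fors *et al.* [5] extended this to prescribed time-dependent rates and left non-Markovian noise open. A drive, however, changes the dissipator, and this can improve gates [6]. Filter functions capture the effect and are used to evaluate and optimize pulses [7].

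The closest pulse-independent bound that we know for colored noise is that of Yang *et al.* [8]. It combines the conservation of filter weight with the global minimum of the spectrum. For vacuum EWJN that minimum is zero.

**Table I.** Approaches to noise-limited gate fidelity.

| Approach | Noise model | Outcome |
|---|---|---|
| Lindbladian engineering [2] | fixed dissipator | numerical values for a pulse family |
| Universal formulas [4,5] | prescribed rates | first-order error |
| Filter functions [7] | colored, perturbative | error of given or optimized pulses |
| Total filter weight [8] | colored, Floquet–Markov | bound that vanishes for vacuum EWJN |
| This work | spin–field Hamiltonian | bound for all pulses, with matching pulses |

In this paper, we determine when the undriven rate is a true limit for strongly driven spins, and what replaces it when it is not. The argument combines the first moment of the filter function with a positivity property of spin-1/2 correlations.

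Section II states the model and the bounds. Sections III and IV apply them to silicon and diamond. Section V constructs the optimal pulses, and Sec. VI lists what remains open. The proofs are in the appendices. All quoted numbers follow from closed formulas.

## II. Theory of thermal and vacuum fluctuations acting on driven spin qubits

In this section, we introduce the Hamiltonian, bound the decoherence rate, and relate that rate to the gate fidelity. We set $\hbar=k_B=1$.

### A. Eddy-current description of EWJN

The control Hamiltonian is

$$H(t)=\frac12\sum_{i=1}^2\mathbf b_i(t)\cdot\boldsymbol\sigma_i+\frac14\boldsymbol\sigma_1\cdot\mathsf J(t)\,\boldsymbol\sigma_2,\qquad\|\mathsf J(t)\|\le J.\tag{1}$$

The fields $\mathbf b_i$ and the real matrix $\mathsf J$ are arbitrary bounded, piecewise continuous functions on $[0,t_g]$. An overbar denotes the average over this interval.

We treat a bounded, nonmagnetic normal metal in the magnetoquasistatic regime. Its currents decompose into independent eddy-current modes [9] with decay times $\tau_n$ and real coupling vectors $\mathbf c_{ni}$ (Appendix A). The total Hamiltonian is

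$$H_{\rm tot}=H(t)+H_B+\sum_n\Big(A_n\xi_n+\frac{A_n^2}{2\tau_n}\Big),\qquad A_n=\frac12\sum_i\mathbf c_{ni}\cdot\boldsymbol\sigma_i.\tag{2}$$

The bath $H_B$ starts at temperature $T$, uncorrelated with the spins. The $\xi_n$ are independent Gaussian bath operators with

$$C_n(u)=\langle\xi_n(u)\xi_n(0)\rangle=\int\frac{d\omega}{2\pi}e^{-i\omega u}\frac{s(\omega)+\omega}{1+\omega^2\tau_n^2},\qquad s(\omega)=\omega\coth\frac{\omega}{2T}.\tag{3}$$

The symmetrized spectrum at spin $i$ and its Ohmic tensor are

$$S_i(\omega)=\sum_n\frac{\mathbf c_{ni}\mathbf c_{ni}^{\sf T}\,s(\omega)}{1+\omega^2\tau_n^2},\qquad W_i=\sum_n\mathbf c_{ni}\mathbf c_{ni}^{\sf T}.\tag{4}$$

Both follow from the magnetic Green's function computed in Refs. [2,3]. The denominators describe the skin effect. Cooperative decay is included because each mode couples to both spins.

With $\eta_n=|\mathbf c_{n1}|^2+|\mathbf c_{n2}|^2$, our remainders involve four constants:

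$$\begin{aligned}\eta&=\sum_n\eta_n,&\kappa&=\sum_n\eta_n(3\tau_n+8T\tau_n^2),\\ \Lambda&=\sum_n\eta_n(2T+4/\tau_n),&\ell&=\sum_n\eta_n\big[4+2T\tau_n+\ln(1+t_g/\tau_n)\big].\end{aligned}\tag{5}$$

### B. Decoherence rates under arbitrary driving

Extend $H$ periodically, let $U(t)$ be its propagator, and write $X(t)=U^\dagger(t)XU(t)$ and $\langle X,Y\rangle=\frac14{\rm Tr}\,X^\dagger Y$. The driven rate of spin $i$ is the filter-function overlap

$$\Gamma_i=\frac12\sum_n\int du\,{\rm Re}\,C_n(u)\,\mathbf c_{ni}^{\sf T}K_i(u)\mathbf c_{ni},\qquad[K_i(u)]_{\alpha\beta}=\overline{\langle\sigma_{i\alpha}(t),\sigma_{i\beta}(t+u)\rangle}.\tag{6}$$

Consider one spin, drop its index, and choose axes so that $\overline{\mathbf b}=\omega_0\hat{\mathbf z}$ with $\omega_0\ge0$. Without drive or coupling, Eq. (6) is the golden-rule rate

$$\Gamma^0=\tfrac12[S_{xx}(\omega_0)+S_{yy}(\omega_0)]+\tfrac12S_{zz}(0)=\frac1{T_1}+\frac1{T_\phi}.\tag{7}$$

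We measure the control strength by $\Omega^2=\overline{|\mathbf b-\overline{\mathbf b}|^2}+J^2$.

**Theorem 1.** Every pulse satisfies

$$\Gamma\ge\Gamma^0-\Delta-\tfrac32\kappa\Omega^2,\tag{8}$$

with any of the following choices of $\Delta$.

(a) If $W={\rm diag}(w_x,w_y,w_z)$ with $w_x\ge w_y$, then $\Delta=\frac12(w_x+w_y)[s(\omega_0)-s(\lambda\omega_0)]$, where

$$\lambda=\begin{cases}1,&w_x-w_y\le2w_z,\\[4pt]\dfrac{2\sqrt{(w_x-w_z)(w_y+w_z)}}{w_x+w_y},&w_x-w_y>2w_z.\end{cases}\tag{9}$$

(b) For any $W$, with largest eigenvalue $w_{\max}$, $\Delta=\frac12(w_{\max}-W_{zz})[s(\omega_0)-2T]$.

(c) For any $W$, $\Delta=2\Omega\,{\rm tr}\,W$. In this case $\Delta+\frac32\kappa\Omega^2$ bounds $|\Gamma-\Gamma^0|$.

In (a) and (b), $\Delta$ does not depend on the drive, which may be much stronger than $\omega_0$. Below the threshold in (a), it vanishes. By (b), it also vanishes in every geometry when the mean field points along the noisiest axis.

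The last term of Eq. (8) is at most of relative order $\Omega^2\max_n\tau_n/\omega_0$ at $T=0$, for fixed anisotropy. Some such term is necessary, because decoupling faster than the eddy currents removes the noise.

### C. Gate infidelity induced by EWJN

Let $\overline F$ be the fidelity of the exact evolution under Eq. (2) with a target gate $V$, averaged over all pure inputs. Define the coherent error $\phi\in[0,\pi/2]$ of the pulse by $\cos\phi=|\langle V,U(t_g)\rangle|$, and set

$$\nu=\sup_{i,t}|\mathbf b_i|+2J,\qquad y=t_g(2\eta T+\nu\ell)+7\ell,\qquad r=y^2+(7+Jt_g)\ell.\tag{10}$$

**Theorem 2.** If $\Lambda t_g\le1$, then

$$\tfrac12\sin^2\phi-r\le\tfrac54(1-\overline F)-\tfrac12t_g(\Gamma_1+\Gamma_2)\le\tfrac32\sin^2\phi+r.\tag{11}$$

If $V$ is a CNOT and $0\le\Gamma_i^*\le\Gamma_i$, then

$$1-\overline F\ge\tfrac45(\varepsilon-\varepsilon^2-r),\qquad\varepsilon=\tfrac12\max\Big(t_g,\frac\pi J\Big)(\Gamma_1^*+\Gamma_2^*).\tag{12}$$

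Theorem 1 supplies the $\Gamma_i^*$. The time $\pi/J$ is the known speed limit for an exact CNOT [10]. Equation (12) also covers shorter gates that accept a coherent error in exchange for less noise. Cooperative decay enters only through $r$, which extends a Markovian observation of Ref. [4].

## III. Limits in a two-qubit silicon processor

In this section, we evaluate the bounds for the silicon parameters of Ref. [2].

At distance $d$ from a wide film of thickness $h$ and local conductivity $\sigma_c$, the eigenvalues of $W$ are $w_0,w_0$ in the plane and $2w_0$ along the normal. With gyromagnetic ratio $\gamma$ and $\hbar$ restored [11],

$$w_0=\frac{\hbar\gamma^2\mu_0^2\sigma_ch}{64\pi d(d+h)}.\tag{13}$$

Both normal and in-plane fields lie below the threshold, so $\Delta=0$. Appendix A shows that any pattern cut from this film, within a disk of radius $R$, obeys

$${\rm tr}\,W_i\le4w_0,\qquad\sum_n\frac{\eta_n}{\tau_n}\le\frac{\hbar\gamma^2\mu_0}{4\pi d^3},\qquad\tau_n\le\frac{\mu_0\sigma_chR}{2}.\tag{14}$$

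Take $T=0$, $d=50$ nm, $h=100$ nm, $\sigma_c=6.8\times10^7$ S/m, $\omega_0/2\pi=39.33$ GHz and $J/2\pi=1.59$ MHz. Then $w_0=2.3\times10^{-11}$ and $\pi/J=0.314\ \mu$s. For a normal field, the Ohmic value of $\Gamma^0$ is $5.8\ {\rm s}^{-1}$, which corresponds to an infidelity of $1.4\times10^{-6}$. The skin effect lowers both numbers, and Eq. (7) includes it exactly.

The remainders can be bounded without knowing the pattern. For $R=10\ \mu$m and $\Omega/2\pi\le100$ MHz, Theorem 1(c) gives $|\Gamma-\Gamma^0|<0.14\ {\rm s}^{-1}$ for every pattern and field direction. At $t_g=\pi/J$, concavity of the logarithm and Eq. (14) give $\ell<3.7\times10^{-9}$. Hence $\frac45r<10^{-7}$ for $\nu\simeq\omega_0$.

The pulse evaluated in Sec. III of Ref. [2] lasts $1.2195\ \mu$s, so its leading EWJN error is 3.9 times the limit. Closing this gap requires single-spin rotations much faster than the exchange.

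## IV. Limits in a two-qubit diamond processor

In this section, we consider the two-level model of a nitrogen-vacancy center coupled to a $^{13}$C spin [2]. Its transverse magnetic moment is enhanced by $\sqrt2$. For a center oriented normal to the film, this gives $W=2w_0I$, and again $\Delta=0$.

For $T\gg\omega_0$ and negligible skin effect, $\Gamma^0=6w_0T$. One third of this rate is longitudinal EWJN, which the relaxation model of Ref. [2] omits. The hyperfine constants give $J=(A_{zz}^2+A_{zx}^2)^{1/2}=2\pi\times0.188$ MHz, and the leading term of Eq. (12) is $12\pi w_0T/5J$. This bound holds for any number of pulses. It does not cover protocols that use the third spin level.

## V. Pulse design to reach the limits

In this section, we show that the bounds are tight. Suppose that the spins can be driven separately, share the Larmor frequency $\omega_0$, and have an isotropic exchange that can be switched between $0$ and $J$.

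We start from the Loss–DiVincenzo sequence [12], which has two exchange intervals of length $\pi/2J$. We add the transverse field $+\omega_0\tan\theta\,\hat{\mathbf x}$ to both spins in the first interval, and its negative in the second. The single-spin rotations take a total time $t_p=18\pi N/\omega_0$, for a positive integer $N$. Let $\Gamma_i^\theta$ be the mean of the golden-rule rates in the two tilted fields.

**Theorem 3.** Suppose $t_p\le\pi/J$ and $\Lambda t_g\le1$. This pulse has $\overline{\mathbf b}_i=\omega_0\hat{\mathbf z}$ and realizes a CNOT with

$$1-\overline F\le\frac25\Big(\frac\pi J+t_p\Big)(\Gamma_1^\theta+\Gamma_2^\theta)+O(\nu t_p\ell+y^2),\tag{15}$$

where the implied constant is universal.

When $\Delta=0$, we choose $\theta=0$. Above the threshold, put $p=w_x-w_z$ and $q=w_y+w_z$, and assume $q>0$. At $T=0$ we have $S(\omega)\preceq W|\omega|$, so

$$\Gamma^\theta\le\frac{\omega_0}{2\cos\theta}\big({\rm tr}\,W-w_x\sin^2\theta-w_z\cos^2\theta\big)=\frac{\omega_0}2\Big(p\cos\theta+\frac q{\cos\theta}\Big).\tag{16}$$

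The choice $\cos\theta=\sqrt{q/p}$ gives $\omega_0\sqrt{pq}=\frac12\lambda(w_x+w_y)\omega_0$, which matches Theorem 1(a). The optimum over all pulses with the given mean field is therefore

$$\boxed{\ \inf(1-\overline F)\simeq\frac{2\pi}{5J}\sum_{i=1}^2\Big(\frac{\lambda}{T_{1,i}}+\frac1{T_{\phi,i}}\Big)\ }\tag{17}$$

This holds with $\lambda=1$ at every temperature if $\Delta=0$ for both spins. It holds with Eq. (9) at $T=0$ if the spins have the same diagonal $W$.

The precise meaning of Eq. (17) is as follows. Fix $\omega_0$, $T$, $N$, and any caps on $\nu$ and $Jt_g$ that admit the pulse above. Scale the $\mathbf c_{ni}$ to zero, and then let $J\to0$. By Eqs. (8), (12) and (15), the two sides then agree up to a relative error $O(\kappa\nu^2/\lambda\Gamma^0)$. This error vanishes in the Ohmic limit $\max_n\tau_n\to0$.

Below the threshold, Eq. (17) shows that the estimate obtained by combining Refs. [4] and [10] remains optimal far outside the range of a fixed dissipator. Above the threshold, that estimate can be beaten by an arbitrarily large factor.

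As an example, place the spins far out on the symmetry axis $x$ of a metal spheroid with semiaxes $(c,a,a)$. The eddy loss of an ellipsoid in a uniform field is proportional to $a_1^2a_2^2/(a_1^2+a_2^2)$, where $a_1,a_2$ are the semiaxes transverse to the field. The axial dipole field is twice the transverse one. Thus $w_y=w_z$ and $w_x/w_y=2(1+a^2/c^2)$.

For $a=10c$ we obtain $\lambda=0.20$, and $\lambda\to0$ for thinner flakes. The price is a transverse field of about $10\omega_0$, so the protocol suits low-field qubits. By Theorem 1(b), reorienting the static field does at least as well whenever that is possible.

## VI. Conclusion

We have bounded the EWJN-induced gate error for arbitrary pulses and metal geometries, with explicit control of bath memory and of all orders in the coupling. For a field along a principal axis, Ohmic vacuum noise can be reduced by driving exactly when $|w_x-w_y|>2w_z$. A square-wave drive is then asymptotically optimal.

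Two strong-drive cases have bounds but no exact optimum: fields oblique to the principal axes, and nonzero temperature above the threshold. Encoded qubits, feedback and superconducting electrodes lie outside our model. Within it, substantial gains for planar devices must come from stronger exchange, a lower or reoriented field, a lower temperature, or quieter metal.

## Appendix A: Eddy-current modes and their correlations

**Modes.** Let $\mathsf R$ and $\mathsf L$ be the resistance and inductance operators on divergence-free currents confined to the metal. The kernel of $\mathsf L$ is $\mu_0/4\pi|\mathbf r-\mathbf r'|$, so $\mathsf L$ is positive and compact. Choose real modes with $(\mathbf j_m,\mathsf R\mathbf j_n)=\delta_{mn}$ and $(\mathbf j_m,\mathsf L\mathbf j_n)=\tau_n\delta_{mn}$, and let $\mathbf B_n$ be their magnetic fields.

By Faraday's law, a dipole $\mathbf m$ at $\mathbf r$ excites mode $n$ with amplitude $\mathbf m\cdot\mathbf B_n(\mathbf r)$ times

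$$\frac{i\omega}{1-i\omega\tau_n}=-\frac1{\tau_n}+\frac{1/\tau_n}{1-i\omega\tau_n}.$$

With $\mathbf c_{ni}=\gamma_i\mathbf B_n(\mathbf r_i)$, the instantaneous part gives the term $A_n^2/2\tau_n$ in Eq. (2). The retarded part gives Eq. (3) through the fluctuation–dissipation theorem.

**Geometry bounds.** Expanding a current in modes gives

$$\sum_n(\mathbf m\cdot\mathbf B_n)^2=\sup_{\mathbf j}\big[2\mathbf m\cdot\mathbf B_{\mathbf j}-(\mathbf j,\mathsf R\mathbf j)\big].$$

Replacing $\mathsf R$ by $\mathsf L$ gives $\sum_n(\mathbf m\cdot\mathbf B_n)^2/\tau_n$. As in Rayleigh's monotonicity principle, both suprema grow when more currents are allowed. The first is therefore bounded by its value for the full film. The second is bounded by the image response of a perfectly conducting half-space, $\mu_0\,\mathbf m\cdot{\rm diag}(1,1,2)\mathbf m/32\pi d^3$.

Finally, $\|\mathsf L\|\le\sup_{\mathbf r}\int\mu_0\,d^3r'/4\pi|\mathbf r-\mathbf r'|\le\mu_0hR/2$. This proves Eq. (14).

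**Correlation bounds.** We use the standard integral

$$g(\omega):=s(\omega)-2T=\int k(u)(1-\cos\omega u)\,du,\qquad0<k(u)=\frac{\pi T^2}{\sinh^2\pi Tu}\le\frac1{\pi u^2}.\tag{A1}$$

Drop the mode index. Put $E(u)=e^{-|u|/\tau}/2\tau$ and $E_v(u)=E(u+v)+E(u-v)-2E(u)$. Equations (3) and (A1) give

$$C=2TE+iE'-\tfrac12\int k(v)E_v\,dv.\tag{A2}$$

The function $E_v$ is the convolution of $E''=(E-\delta)/\tau^2$ with the triangle $(|v|-|u|)_+$, which has area $v^2$. Hence $\int|E_v|\,du\le\min(4,2v^2/\tau^2)$, and

$$\int|C|\,du\le2T+\frac1\tau+\frac{4\sqrt2}{\pi\tau}\le2T+\frac3\tau.\tag{A3}$$

Write $|u|_g=\min(|u|,t_g)$. For $|v|\le\tau$, the convolution gives $\int|E_v|\,|u|_g\,du\le2v^2/\tau$. For $|v|>\tau$, the triangle inequality gives $4\tau+2|v|_g$. Integrating over $v$,

$$\int|C|\,|u|_g\,du\le2T\tau+1+\frac8\pi+\frac2\pi\ln\Big(1+\frac{t_g}\tau\Big).$$

Summing over modes,

$$\sum_n\eta_n\int|C_n|\,|u|_g\,du\le\ell.\tag{A4}$$

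## Appendix B: Bounds on the driven rate (Theorem 1)

### 1. Sum rules

Following Howland [13], consider $t_g$-periodic operator-valued functions with the inner product $(X,Y)=\overline{\langle X,Y\rangle}$. The self-adjoint operator $\mathcal A=-i\partial_t+[H(t),\cdot\,]$ generates Heisenberg evolution combined with a time shift. Regarding the $\sigma_\alpha$ as constant functions, we have $K_{\alpha\beta}(u)=(\sigma_\alpha,e^{iu\mathcal A}\sigma_\beta)$.

For a matrix function $F(\omega)$, define

$$Q[F]=\sum_{\alpha\beta}(\sigma_\alpha,F_{\alpha\beta}(\mathcal A)\sigma_\beta),$$

and let $Q^0[F]$ be its value for $H=\omega_0\sigma_z/2$. Then $2\Gamma=Q[S]$ and $2\Gamma^0=Q^0[S]$. The Pauli algebra gives two moment identities, of the kind familiar in magnetic resonance [14]:

$$(\sigma_\alpha,\sigma_\beta)=\delta_{\alpha\beta},\qquad(\sigma_\alpha,\mathcal A\sigma_\beta)=-i\epsilon_{\alpha\beta z}\omega_0.\tag{B1}$$

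The coupling $\mathsf J$ drops out because its commutator with $\sigma_\beta$ contains only two-spin Pauli operators.

Write $S=Ws-D$. The first identity in Eq. (B1) gives

$$2(\Gamma-\Gamma^0)=\big(Q[Wg]-Q^0[Wg]\big)-\big(Q[D]-Q^0[D]\big),\tag{B2}$$

where $Q^0[Wg]=({\rm tr}\,W-W_{zz})\,g(\omega_0)$.

### 2. Comparison of noise tensors

Expand any two-spin unitary as $U=U_0+\sum_\alpha\sigma_\alpha U_\alpha$, where $U_0$ and the $U_\alpha$ act on the other spin. The matrix $P_{\alpha\beta}={\rm Re}\langle U_\alpha,U_\beta\rangle$ is positive semidefinite.

For $X=\mathbf c\cdot\boldsymbol\sigma$ with real $\mathbf c$, we have $[X,U]=2i(\mathbf c\times\mathbf U)\cdot\boldsymbol\sigma$. Therefore

$$|\mathbf c|^2-\langle X,U^\dagger XU\rangle=\tfrac12\langle[X,U],[X,U]\rangle=2\big(|\mathbf c|^2{\rm tr}P-\mathbf c^{\sf T}P\mathbf c\big).$$

Apply this to the propagator from $t$ to $t+u$, average over $t$, and use Eq. (A1). With $M(W)=({\rm tr}\,W)I-W$,

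$$Q[Wg]=\int k(u)\,{\rm tr}\,W[I-K(u)]\,du=2\int k(u)\,{\rm tr}\big[M(W)\overline P(u)\big]\,du.$$

Since $k>0$ and $\overline P\succeq0$,

$$M(W)\succeq M(W')\quad\Longrightarrow\quad Q[Wg]\ge Q[W'g].\tag{B3}$$

The hypothesis is weaker than $W\succeq W'$. It lets longitudinal noise compensate for transverse anisotropy.

### 3. Convexity: parts (a) and (b)

Let $W'={\rm diag}(p,q,0)$ with $p,q\ge0$ and $p+q>0$, and put $X_\pm=\sqrt p\,\sigma_x\pm i\sqrt q\,\sigma_y$. Then $Q[W'g]=\frac12\sum_\pm(X_\pm,g(\mathcal A)X_\pm)$. By Eq. (B1),

$$(X_\pm,X_\pm)=p+q,\qquad(X_\pm,\mathcal AX_\pm)=\pm2\sqrt{pq}\,\omega_0.$$

The function $g$ is even and convex. Indeed, $g''=(x\coth x-1)/(T\sinh^2x)\ge0$ with $x=\omega/2T$, and $g=|\omega|$ at $T=0$. Jensen's inequality for the spectral measures of $X_\pm$ gives

$$Q[W'g]\ge(p+q)\,g\Big(\frac{2\sqrt{pq}}{p+q}\,\omega_0\Big).\tag{B4}$$

By Eq. (B3), this also bounds $Q[Wg]$ whenever $M(W)\succeq{\rm diag}(q,p,p+q)$.

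In case (a), $M(W)={\rm diag}(w_y+w_z,\,w_x+w_z,\,w_x+w_y)$. Below the threshold, $p=q=(w_x+w_y)/2$ is admissible. Above it, $p=w_x-w_z$ and $q=w_y+w_z$ are admissible.

In case (b), $M(W)\succeq({\rm tr}\,W-w_{\max})I$, so $p=q=({\rm tr}\,W-w_{\max})/2$ is admissible.

Each choice gives $Q[Wg]-Q^0[Wg]\ge-2\Delta$. If $p+q=0$, the same conclusion follows from $Q[Wg]\ge0$.

### 4. Skin effect and part (c)

We first show that

$$|Q[F]-Q^0[F]|\le3\Omega^2\sup_\omega\|F''(\omega)\|.\tag{B5}$$

Use the basis $v_0=\sigma_z$, $v_{\pm1}=(\sigma_x\pm i\sigma_y)/\sqrt2$, and put $r_m=(\mathcal A-m\omega_0)v_m=[H-\omega_0\sigma_z/2,v_m]$. Equation (B1) gives $(v_j,r_m)=0$. Evaluating the commutators gives

$$\sum_m(r_m,r_m)=2\overline{|\mathbf b-\overline{\mathbf b}|^2}+\tfrac12\overline{{\rm tr}\,\mathsf J^{\sf T}\mathsf J}\le2\Omega^2.$$

Write each entry $F_{jm}$ as its linear interpolant at $j\omega_0$ and $m\omega_0$ (the tangent if these coincide), plus a remainder $(\omega-j\omega_0)(\omega-m\omega_0)f_{jm}(\omega)$. The interpolation error formula gives $|f_{jm}|\le\frac12\sup\|F''\|$. The interpolants contribute exactly $Q^0[F]$. The remainders contribute $\sum_{jm}(r_j,f_{jm}(\mathcal A)r_m)$, and the Cauchy–Schwarz inequality gives Eq. (B5).

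Now $D=\sum_n\mathbf c_n\mathbf c_n^{\sf T}s(\omega)\psi(\omega\tau_n)$ with $\psi(x)=x^2/(1+x^2)$. We have

$$s\le|\omega|+2T,\quad|s'|\le1,\quad\omega^2s''\le4T,\quad\psi\le x^2,\quad|\psi'|\le1,\quad|\psi''|\le\frac2{1+x^2}.$$

The third inequality uses $x\coth x-1\le|x|$ and $\sinh^2x\ge x^2+x^4/3\ge|x|^3$. The product rule then yields $\|D''\|\le\kappa$. The last bracket in Eq. (B2) is thus at most $3\kappa\Omega^2$ in magnitude, which completes (a) and (b).

For (c), apply Eq. (B5) to $F=W\cos\omega u$, for which $|Q-Q^0|\le2\,{\rm tr}\,W$ also holds. Equation (A1) gives

$$|Q[Wg]-Q^0[Wg]|\le{\rm tr}\,W\int\frac{\min(2,3\Omega^2u^2)}{\pi u^2}\,du=\frac{4\sqrt6}\pi\,\Omega\,{\rm tr}\,W\le4\Omega\,{\rm tr}\,W.\qquad\blacksquare$$

## Appendix C: From the exact dynamics to the gate fidelity (Theorem 2)

Let $\rho(t)$ be the interaction-picture state of the spins and a reference system, starting from a maximally entangled projector $\Phi$. Let $\Psi$ be the corresponding target projector. Then $1-\overline F=\frac45[1-{\rm Tr}\,\Psi\rho(t_g)]$ [15]. We use the trace norm for states and the induced norm for superoperators.

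### 1. A time-local equation with bounded error

This step follows the method of Ref. [16]. Wick's theorem gives the exact series

$$\rho(t)=\mathcal Te^{\mathcal X_t}\Phi,\qquad\mathcal X_t=\int_0^tdt_1\int_0^{t_1}dt_2\,\mathcal K(t_1,t_2),$$

$$\mathcal K(t_1,t_2)X=-\sum_n\big[A_n(t_1),\,C_n(t_1-t_2)A_n(t_2)X-C_n^*(t_1-t_2)XA_n(t_2)\big].$$

Here $\mathcal T$ orders all factors by their own times. We include the term $A_n^2/2\tau_n$ by adding a point mass $i/2\tau_n$ to $C_n$ at $u=0^+$. Equation (A2) then gives $\int_0^\infty C_n\,du=T$.

Since $\|A_n\|^2\le\eta_n/2$, each contraction is bounded by $m(u)=2\sum_n\eta_n|C_n(u)|$. Equations (A3) and (A4), with the point mass, give $\int_0^\infty m\,du\le\Lambda$ and $\int_0^\infty m\,|u|_g\,du\le\ell$. In particular, the series converges.

Differentiation gives $\dot\rho=\int_0^tdt'\,\mathcal T[\mathcal K(t,t')e^{\mathcal X_t}]\Phi$. Replacing $\mathcal X_t$ by $\mathcal X_{t'}$ turns the integrand into $\mathcal K(t,t')\rho(t')$. Bounding the series term by term, the error is at most $m(t-t')\,\Lambda(t-t')\,e^{\Lambda t}$. Replacing $\rho(t')$ by $\rho(t)$ costs the same amount. Thus

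$$\|\dot\rho-\mathcal R\rho\|\le2e\Lambda\ell\le6\Lambda\ell,\qquad\mathcal R(t)=\int_0^t\mathcal K(t,t')\,dt'.\tag{C1}$$

The coupling term in Eq. (1) has norm at most $3J/4$, so $\|A_n(t-u)-A_n(t)\|\le\nu u\|A_n\|$. Together with $\int_0^tC_n=T-\int_t^\infty C_n$, this gives

$$\|\mathcal R(t)\|\le2\eta T+\int_t^\infty m\,du+\nu\ell.$$

Put $\delta\rho=\rho-\Phi$ and $Y(t)=\int_0^t(\|\mathcal R\|+6\Lambda\ell)\,dt'$. Then $\|\delta\rho(t)\|\le Y(t)\le y$, and $\int\|\mathcal R\|\,\|\delta\rho\|\,dt\le y^2/2$. The $A_n$ are traceless, so integrating Eq. (C1) against $\Phi$ gives

$$|{\rm Tr}\,\Phi\,\delta\rho(t_g)+\epsilon_2|\le\tfrac12y^2+6\ell,\qquad\epsilon_2=\sum_n\int_0^{t_g}\!\!\int_0^{t_g}{\rm Re}\,C_n(t-t')\langle A_n(t),A_n(t')\rangle\,dt\,dt'.\tag{C2}$$

### 2. Finite duration and cooperative terms

Since $\langle A_n,A_n\rangle=\eta_n/4$, Eq. (A4) shows that extending the $t'$ integral to the real line changes $\epsilon_2$ by at most $\ell/4$. The single-spin terms then equal $\frac12t_g(\Gamma_1+\Gamma_2)$.

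Local fields preserve the orthogonality of Pauli operators on different spins. In the frame of these fields, a Pauli operator changes at a rate of at most $3J/2$. The cross terms of $\langle A_n(t),A_n(t+u)\rangle$ are therefore bounded by $\frac14\eta_n\min(1,\frac32J|u|)$. By Eq. (A4), they contribute at most $\frac14(1+\frac32Jt_g)\ell$. Hence

$$|\epsilon_2-\tfrac12t_g(\Gamma_1+\Gamma_2)|\le(1+Jt_g)\ell.\tag{C3}$$

Finally,

$$1-{\rm Tr}\,\Psi\rho=\sin^2\phi-{\rm Tr}\,\Phi\,\delta\rho-{\rm Tr}(\Psi-\Phi)\delta\rho.$$

The operator norm of $\Psi-\Phi$ is $\sin\phi$, so the last term is bounded by $y\sin\phi\le\frac12(y^2+\sin^2\phi)$. Equations (C2) and (C3) now give Eq. (11).

### 3. Gates shorter than the speed limit

For $t_g\ge\pi/J$, Eq. (12) follows directly from Eq. (11). Otherwise put $\zeta=1-Jt_g/\pi$.

Under the covering map $SU(4)\to SO(6)$, local fields rotate the two summands of $\mathbb R^3\oplus\mathbb R^3$ separately. The operator $\sigma_{1\alpha}\sigma_{2\beta}/2$ generates a unit-speed rotation between axis $\alpha$ of the first summand and axis $\beta$ of the second. Equation (1) therefore turns a vector out of the first summand at an angular speed of at most $J/2$.

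A CNOT is locally equivalent to $e^{-i\pi\sigma_{1z}\sigma_{2z}/4}$, so it maps some unit vector $\mathbf e$ of the first summand into the second. The image $O$ of $V^\dagger U(t_g)$ then satisfies

$$|\mathbf e\cdot O\mathbf e|\le\sin(Jt_g/2)=\cos(\pi\zeta/2).$$

Let $x_1,x_2,x_3$ be the cosines of the rotation angles $\theta_j$ of $O$. The spinor character is $4[\prod_j\cos(\theta_j/2)\pm i\prod_j\sin(\theta_j/2)]$, so

$$\cos^2\phi=\tfrac14(1+x_1x_2+x_1x_3+x_2x_3).$$

If the $x_j$ have mixed signs, this is at most $1/2$. Otherwise it is at most $\frac12(1+\min_j|x_j|)$. In that case $\min_j|x_j|\le|\mathbf e\cdot O\mathbf e|$, because $\mathbf e\cdot O\mathbf e$ is a convex combination of the $x_j$.

In both cases $\sin^2\phi\ge\sin^2(\pi\zeta/4)\ge\zeta^2/2$. Equation (11) yields

$$\tfrac54(1-\overline F)\ge\varepsilon(1-\zeta)+\tfrac14\zeta^2-r\ge\varepsilon-\varepsilon^2-r.\qquad\blacksquare$$

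## Appendix D: Error of the optimal pulse (Theorem 3)

**Exactness of the gate.** Equal fields on the two spins commute with isotropic exchange. Each exchange interval therefore produces $Z=e^{-i\pi\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2/8}$ times known local rotations. Since $Z\sigma_{1z}Z=\sigma_{1z}e^{-i\pi\sigma_{1z}\sigma_{2z}/4}$, local rotations before, between and after the intervals complete an exact CNOT.

Each of these three layers consists of three Euler rotations about transverse axes. We realize each rotation by a resonant circularly polarized pulse lasting $N$ Larmor periods. Such a pulse is exact and has zero mean transverse field. Hence $\phi=0$, $\overline{\mathbf b}_i=\omega_0\hat{\mathbf z}$ and $t_p=18\pi N/\omega_0$.

**Rate.** Let $K^\pm(u)$ be the correlation matrices for the two static tilted fields, and let $K^\theta$ be their mean. Split the time average in Eq. (6) into three sets.

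1. If $t$ and $t+u$ lie in the same exchange interval, the integrand differs from the corresponding $K^\pm$ by $O(\min(1,J|u|))$.
2. The other times $t$ in the exchange intervals have total length at most $2|u|_g$, and the difference there is $O(1)$.
3. If $t$ lies in a local pulse, both the integrand and $K^\theta$ are within $O(\min(1,\nu|u|))$ of the identity.

Using $Jt_g\le2\pi$ and $\nu t_p\ge1$, we obtain $t_g\|K_i(u)-K^\theta(u)\|=O(\nu t_p|u|_g)$. Equation (A4) then gives $t_g|\Gamma_i-\Gamma_i^\theta|=O(\nu t_p\ell)$. The upper bound in Eq. (11) proves Eq. (15). $\blacksquare$
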